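\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\NCz}{\mathrm{NC}^0}
\newcommand{\ACz}{\mathrm{AC}^0}
\newcommand{\pAC}{\mathrm{poly}\log\mathrm{AC}^0}
\newcommand{\USTCONN}{\textsc{uSTConn}}

\begin{document}

\title{Small Depth Proof Systems without Interval Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A circuit family is a proof system for a language if its outputs are
precisely the words of that language. Krebs, Limaye, Mahajan and
Sreenivasaiah showed that all regular languages have proof systems of
depth $O(\log\log n)$ with $O(1)$ alternations. Their circuit searches a
labeled tree of intervals for inconsistencies.

We give a simpler proof. Our circuit compares a constant number of input
integers with the output position, and everything else it does is a
lookup in a table of constant size. The integers need no validation,
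since every choice of them leads to a word of the language.

We also give a short proof of the other main theorem of the same paper,
that undirected reachability has an $\NCz$ proof system.
\end{abstract}

\section{Introduction}

Suppose that a language $L$ is the range of a function. A preimage of a
word $w$ then certifies that $w\in L$, and the function is called a proof
system for $L$. Such a function cannot reject a faulty proof. It has to
turn it into some word of $L$, and this is hard when each output bit sees
only a small part of the proof.

Beyersdorff et al.~\cite{BDK13} began the study of proof systems
computed in $\NCz$. They built such systems for the languages of strongly
connected automata, and showed that the regular language $0^*10^*$
requires depth $\Omega(\log\log n)$ with bounded fanin. Krebs, Limaye,
Mahajan and Sreenivasaiah~\cite{KLMS13} matched this bound for all regular
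languages, using only $O(1)$ alternations. Later work includes lower
bounds for Majority~\cite{FLRS23} and a study of which output positions
must read a common input~\cite{Hoy25}.

The proof in~\cite{KLMS13} is the only one we know of the upper bound for
regular languages. It places a binary tree of intervals over the output
and asks for a pair of states at each node. It defines feasibility of a
node and consistency of a node with its children, and fixes a witness word
for every feasible labeling of every interval. Each output bit finds where
consistency first fails on the path from the root to its leaf, and copies
a bit of the corresponding witness.

\subsection*{Our Results}

We reprove this upper bound (Theorem~\ref{thm:regular}) with no tree and
no search for errors. The model for our construction is the language
$0^*1^*$, which has an obvious proof system: read an integer $t$ in binary,
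and set output bit $i$ to $1$ if $t<i$. We show that a constant number of
such comparisons handle any regular language. Cut the word into blocks of
a suitable constant length. The comparisons assign to each block a state,
its \emph{anchor}, and the anchors always form a legal route through the
automaton. Each remaining part of the proof is then corrected locally to
agree with the anchors next to it.

Guessing states at block boundaries and replacing bad blocks by fixed
words are ideas from~\cite{BDK13}; fixed replacement words also appear
in~\cite{KLMS13}. The block length comes from a standard fact on
idempotent relations (see~\cite{Sch70} for their theory), which we prove
as Lemma~\ref{lem:block}. Our contribution is the use of anchors selected
by comparisons.

The second main theorem of~\cite{KLMS13} gives an $\NCz$ proof system for
undirected reachability. We prove it by one explicit formula
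(Theorem~\ref{thm:ustconn}). Both of our proofs are self-contained.

\section{Preliminaries}

Languages are over $\{0,1\}$, and $L^{=n}=L\cap\{0,1\}^n$.

\begin{definition}[\cite{BDK13}]
A proof system for $L$ consists of a circuit $C_n$ with $n$ outputs for
each $n\ge1$ with $L^{=n}\neq\emptyset$, such that every output of $C_n$
lies in $L^{=n}$ \emph{(soundness)} and every word of $L^{=n}$ is an
output of $C_n$ \emph{(completeness)}.
\end{definition}

The system is in $\NCz$ if its circuits have constant depth and bounded
fanin. It is in $\pAC$ if they have constant depth and their $\wedge$ and
$\vee$ gates have fanin $(\log n)^{O(1)}$. Expanding each gate of a $\pAC$
circuit into a balanced binary tree gives bounded fanin, depth
$O(\log\log n)$ and $O(1)$ alternations.

When a proof contains an element of a fixed nonempty finite set, that
element is coded by $O(1)$ bits, and unused codes stand for some fixed
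element of the set. Thus every input string is well formed.

\section{Proof Systems for Regular Languages}

\begin{theorem}[\cite{KLMS13}]\label{thm:regular}
For each regular language $L$ there is a $\pAC$ proof system for $L$.
\end{theorem}

Fix a finite automaton for $L$, without $\epsilon$-moves, with $k$ states
and start state $s$. For a block length $c$, write $p\to q$ if some word
of length exactly $c$ leads from state $p$ to state $q$. Call a state $r$
{\bf looping} if $r\to r$.

\begin{lemma}\label{lem:block}
There is a block length $c\ge1$ such that $\to$ is transitive and,
whenever $p\to q$, some looping state $r$ satisfies $p\to r\to q$.
\end{lemma}
\begin{proof}
Let $M$ be the adjacency matrix of the automaton, ignoring letters, so
that the Boolean power $M^c$ is the matrix of $\to$. There are finitely
many Boolean powers, so $M^a=M^{a+b}$ for some $a,b\ge1$. For $c=ab$ it
follows that $M^{jc}=M^c$ for all $j\ge1$. The case $j=2$ gives
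transitivity. The case $j=k+2$ expands $p\to q$ into
$p\to u_1\to\dots\to u_{k+1}\to q$. Some state $r$ occurs twice among the
$u_i$, and transitivity gives $p\to r\to r\to q$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:regular}]
Take $c$ from Lemma~\ref{lem:block}. Let $L^{=n}\ne\emptyset$, and write
$n=cm+e$ with $0\le e<c$. We may assume $m\ge1$, since the finitely many
smaller lengths have circuits of constant size.

A {\bf template} consists of looping states $p_1,\dots,p_k$, not
necessarily distinct, and a state $f$ with
\[
  s\to p_1\to\dots\to p_k\to f,
\]
together with a word $v\in\{0,1\}^e$ that leads from $f$ to an accepting
state. There are $O(1)$ templates. The completeness argument below builds
one from any word of $L^{=n}$, so there is at least one.

\medskip\noindent{\bf Construction.}
The input consists of a template, integers $t_1,\dots,t_{k-1}$ of
$\ell=\lceil\log_2(m+1)\rceil$ bits each, states $z_1,\dots,z_{m-1}$, and
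words $x_1,\dots,x_m\in\{0,1\}^c$. The circuit computes the following.
\begin{enumerate}
\item \emph{Anchors.} For $1\le i\le m$, let $r_i=p_{1+|\{h\,:\,t_h<i\}|}$.
\item \emph{States.} Let $q_0=s$ and $q_m=f$. For $0<i<m$, let $q_i=z_i$
  if $r_i\to z_i\to r_{i+1}$, and let $q_i=r_i$ otherwise.
\item \emph{Blocks.} For $1\le i\le m$, let $y_i=x_i$ if $x_i$ leads from
  $q_{i-1}$ to $q_i$. Otherwise let $y_i$ be the lexicographically first
  word of length $c$ that does.
\end{enumerate}
The output is $y_1\cdots y_m v$.

\medskip\noindent{\bf Soundness.}
Whatever the integers $t_h$ are, the subscript in step~1 is nondecreasing
in $i$. Since $\to$ is transitive and each $p_h$ is looping, we get
\[
  s\to r_1\to\dots\to r_m\to f.
\]
Both cases of step~2 therefore give $r_i\to q_i\to r_{i+1}$. Hence
$q_{i-1}\to r_i\to q_i$ for all $1\le i\le m$, and so $q_{i-1}\to q_i$.
Thus the word required in step~3 exists, $y_1\cdots y_m$ leads from $s$ to
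$f$, and the output is accepted.

\medskip\noindent{\bf Completeness.}
Write a word of $L^{=n}$ as $x_1\cdots x_m v$ with $|x_i|=c$. Let
$s=z_0\to z_1\to\dots\to z_m=f$ be the states of an accepting run at the
block boundaries. Say that a looping state $r$ {\bf fits} block $i$ if
$z_{i-1}\to r\to z_i$. By Lemma~\ref{lem:block}, some state fits each
block. If $r$ fits blocks $i$ and $i'$, then it fits every block $j$ with
$i<j<i'$, because
\[
  z_{j-1}\to z_{i'-1}\to r\to z_i\to z_j .
\]
Assign a fitting state to each block from left to right, keeping the
current state for as long as it fits. A state that has been dropped never
fits again. So the assignment consists of $d\le k$ constant stretches,
with states $p_1,\dots,p_d$, ending at blocks $t_1<\dots<t_d=m$. Put
$p_h=p_d$ and $t_h=m$ for $h>d$. We have $s\to p_1$, $p_d\to f$, and
$p_h\to z_{t_h}\to p_{h+1}$ for $h<d$. Hence $(p_1,\dots,p_k,f,v)$ is a
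template.

Give the circuit this template and these $t_h$, $z_i$ and $x_i$. Step~1
recovers the assignment, so $r_i$ fits block $i$, and
$r_i\to z_i\to r_{i+1}$ for $0<i<m$. Steps~2 and~3 replace nothing, and
the output is $x_1\cdots x_m v$.

\medskip\noindent{\bf Depth.}
The word $v$ is read off the template. The block $y_i$ is determined by
the template, by $z_{i-1}$, $z_i$ and $x_i$, and by the truth values of
$t_h<j$ for $1\le h<k$ and $j\in\{i-1,i,i+1\}$, omitting indices that are
out of range. These are $O(1)$ bits in all, so a circuit of constant size
computes $y_i$ from them. Finally, for a hardwired $j\le m$, we have $t<j$
exactly when, at some binary position, $t$ has a $0$, $j$ has a $1$, and
the two agree at all higher positions. This is an $\vee$ of at most $\ell$
conjunctions of at most $\ell$ literals each. The whole circuit thus has
constant depth and fanin $O(\log n)$.
\qed\end{proof}

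\begin{remark}
Depth two suffices. Both $t<j$ and its negation have DNFs with at most
$\ell+1$ terms. Substitute these into the constant-size DNF for an output
bit and multiply out. The result is a DNF with $(\log n)^{O(1)}$ terms of
$O(\log n)$ literals each.
\end{remark}

\section{Reachability and $\NCz$ Proof Systems}

Let $\USTCONN$ be the set of $n\times n$ adjacency matrices of undirected
graphs in which vertices $1$ and $n$ are connected. Following
\cite{KLMS13}, we generate a graph whose only vertices of odd degree are
$1$ and $n$, and then add arbitrary edges. In~\cite{KLMS13} the first task
is done by an inductive decomposition of even-degree graphs into triangles
from a special family. We take differences of a matrix instead, so that
prefix sums supply the preimage. This amounts to generating the cycle
space with each edge in at most four generators. Generating sets of this
kind go back to Schmeichel~\cite{Sch81}, and the cycles $i,j,i+1,j+1$
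implicit in our formula are familiar from his treatment of complete
bipartite graphs.

\begin{theorem}[\cite{KLMS13}]\label{thm:ustconn}
There is an $\NCz$ proof system for $\USTCONN$.
\end{theorem}
\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. All sums are modulo $2$. The
input is the adjacency matrix $Y$ of an arbitrary undirected graph, given
by one bit per possible edge, and bits $X[i,j]$ for $0<i<j<n$. Extend $X$
to a symmetric matrix indexed by $0,\dots,n$ with zero diagonal, by
hardwiring $X[0,j]=0$ for all $j$ and $X[i,n]=1$ for $0<i<n$. For
$1\le i,j\le n$, put
\[
  D[i,j]=X[i,j]+X[i-1,j]+X[i,j-1]+X[i-1,j-1],
\]
and output $D[i,j]\vee Y[i,j]$. Each output bit depends on at most five
input bits.

\medskip\noindent{\bf Soundness.}
The matrix $D$ is symmetric with zero diagonal, so it describes a graph.
The sum of its $i$th row telescopes to $X[i,n]+X[i-1,n]$, which is $1$
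exactly for $i\in\{1,n\}$. Every connected component has an even number of
vertices of odd degree. So $1$ and $n$ are connected in $D$, and hence in
the output.

\medskip\noindent{\bf Completeness.}
Given $G\in\USTCONN$, let $P$ be the adjacency matrix of a simple path
from $1$ to $n$ in $G$. Take $Y=G$ and
\[
  X[i,j]=\sum_{a\le i}\ \sum_{b\le j}P[a,b].
\]
This matrix is symmetric, and $X[0,j]=0$. Its diagonal is zero, since
$X[i,i]$ counts each edge within $\{1,\dots,i\}$ twice. For $0<i<n$, the
entry $X[i,n]$ is the sum of the degrees in $P$ of vertices $1,\dots,i$,
which is $1$. So $X$ is a legal input. It gives $D=P$, and the output is
$P\vee G=G$.
\qed\end{proof}

\section{Discussion}

In the proof of Theorem~\ref{thm:regular}, the template and the integers
$t_h$ occupy $O(\log n)$ bits. Once they are fixed, what remains is an
$\NCz$ circuit in which each block reads only its own part of the proof
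and its two boundary states. Some globally shared input is unavoidable:
Hoyrup~\cite{Hoy25} shows that in any procedure generating the
nondecreasing binary words of a given length, some input cell is read by
every output position.

Lemma~\ref{lem:block} relies on the automaton having the same transitions
at every position and a constant number of states. The interval tree does
not, and in~\cite{KLMS13} it also yields separate theorems on structured
branching programs and on threshold languages. We have not reproved
those. Can they too be obtained without the tree?

\end{document}
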